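\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}
\newtheorem{thm}{Theorem}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{defn}{Definition}
\newtheorem{rmk}{Remark}
\numberwithin{equation}{section}
\def\L{\mathcal L}\def\X{\mathcal X}\def\R{\mathcal R}\def\F{\mathcal F}
\def\E{\mathcal E}\def\B{\mathcal B}\def\bW{\mathbf W}\def\M{\mathsf M}
\def\Re{\operatorname{Re}}\def\dv{\operatorname{div}}\def\ep{\varepsilon}

\begin{document}

\title[Multidimensional transonic shocks]{Stability and Instability of Transonic Shock Solutions for Multidimensional Euler--Poisson Equations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We characterize the planar transonic shocks of the Euler--Poisson system that are nonlinearly exponentially stable under multidimensional perturbations in a channel. The shock may have any strength and the perturbations may carry vorticity. Stability holds if and only if the electric field has no zero in the subsonic region and an Evans function has no zero in the closed right half plane. If the field is positive at the shock, both conditions hold in narrow channels of any length and in short channels of any width. On the other hand, a long supersonic region can make such a shock nonlinearly unstable in wide channels, although it is stable in one dimension. The proof rests on a high frequency estimate which shows that the shock and the exit absorb sound once the vorticity has been split off.
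\end{abstract}

\maketitle

\section{Introduction and Main Results}

The Euler--Poisson equations
\begin{equation}\label{EP}
\begin{cases}
\rho_t+\dv(\rho\mathbf u)=0,\\
(\rho\mathbf u)_t+\dv(\rho\mathbf u\otimes\mathbf u)+\nabla p(\rho)=\rho\nabla\Phi,\\
\Delta\Phi=\rho-b(x)
\end{cases}
\end{equation}
are the hydrodynamic model for electrons in semiconductor devices and plasmas \cite{MRS}. The unknowns are the density $\rho$, the velocity $\mathbf u$ and the electric potential $\Phi$, and $b$ is the background charge. We consider \eqref{EP} for $(x,y)$ in the channel
\[
\Omega=(0,L)\times\mathbb T,\qquad \mathbb T=(\mathbb R/2\pi\ell\,\mathbb Z)^{d-1},\qquad d\ge2 .
\]
The pressure is smooth, with $p'>0$ and $p''\ge0$ for $\rho>0$. We fix a current $J>0$ and define the sonic density by $p'(\rho_s)=J^2/\rho_s^2$. The background charge is smooth and supersonic: $0<b<\rho_s$ on $[0,L]$.

A \emph{planar transonic shock} is a steady solution $(\bar\rho,\bar ue_1,\bar\Phi)(x)$, smooth on each side of a point $x_0\in(0,L)$, such that
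\begin{equation}\label{steady}
\bar\rho\bar u=J,\qquad \Big(p(\bar\rho)+\frac{J^2}{\bar\rho}\Big)'=\bar\rho\bar E,\qquad \bar E'=\bar\rho-b,\qquad \bar E=\bar\Phi' .
\end{equation}
It is supersonic ($0<\bar\rho<\rho_s$) on $[0,x_0]$ and subsonic ($\bar\rho>\rho_s$) on $[x_0,L]$, and $p(\bar\rho)+J^2/\bar\rho$, $\bar E$, $\bar\Phi$ are continuous at $x_0$. We fix such a solution and impose its boundary values:
\begin{equation}\label{BC}
(\rho,\mathbf u,\Phi_x)=(\bar\rho,\bar ue_1,\bar E)\ \text{ at }x=0,\qquad (\rho,\Phi)=(\bar\rho,\bar\Phi)\ \text{ at }x=L .
\end{equation}

In one dimension, transonic solutions were constructed in \cite{AMPS,Gamba,LX}. Luo, Rauch, Xie and Xin \cite{LRXX} proved that the shock is exponentially stable for the one-dimensional version of \eqref{EP}, \eqref{BC} when $\bar E(x_0)$ is not too negative. They asked for an extension of their results to several dimensions. Later work on the dynamics has remained one-dimensional; see \cite{FMZ} for the model with relaxation and \cite{QW} for time-periodic shocks. In several dimensions there are results on steady subsonic, supersonic and smooth transonic flows \cite{BDX,BDXX,BDX2} and on steady radial shocks \cite{BP}. We know of no previous global-in-time result for a transonic shock of \eqref{EP} under non-symmetric perturbations.

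Three features are absent in one dimension. A curved shock produces vorticity, which is converted into sound downstream. Sound can travel parallel to the shock and never reach it. Finally, the Poisson equation carries information upstream, so the supersonic flow never becomes exactly steady.

We look for solutions with one front $x=x_0+\sigma(t,y)$, across which the Rankine--Hugoniot conditions for mass and momentum hold and $\Phi,\nabla\Phi$ are continuous. Let $\vartheta\in C_c^\infty(0,L)$ equal $1$ near $x_0$, and write $\tilde f(t,x,y)=f(t,x+\vartheta(x)\sigma,y)$. Let $h$ be the enthalpy, $h'=p'/\rho$, and $\bar U=(h(\bar\rho),\bar ue_1)$. The perturbation is $W=(U,\sigma,\phi)$, where
\begin{equation}\label{good}
U=(q,\mathbf v)=(h(\tilde\rho),\tilde{\mathbf u})-\bar U-\vartheta\sigma\bar U',\qquad \phi=\tilde\Phi-\bar\Phi-\vartheta\sigma\bar E .
\end{equation}
These are Alinhac's good unknowns \cite{Al}. They are defined on the fixed domains $\Omega_\pm=\Omega\cap\{\pm(x-x_0)>0\}$, and all norms are taken piecewise. Put
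\[
\bW=(U,\nabla\phi,\sigma,\nabla_{t,y}\sigma),\qquad |W(t)|_j=\sum_{|\alpha|\le j}\sup_{\Omega_\pm}|\partial^\alpha_{t,x,y}\bW(t)| .
\]
By a \emph{solution} we mean one with $\bW$ of class $C^1$ up to the boundary on each side. When $\bW$ is small, the Lax entropy inequalities hold.

The initial data are $(U_0,\sigma_0)$. The Poisson equation, the jump condition for mass and the interior equations determine all formal time derivatives at $t=0$. The data are \emph{compatible of order $n$} if the remaining jump and boundary conditions, differentiated up to $n$ times in $t$, hold at $t=0$.

\begin{defn}\label{def}
The shock is \emph{exponentially stable} if there are $n\in\mathbb N$ and $\ep_0,\lambda_0,C>0$ with the following property. All data that are compatible of order $n$ and satisfy $\ep:=\|(U_0,\sigma_0)\|_{H^{4n}}\le\ep_0$ give rise to a unique solution for all $t\ge0$, and
\begin{equation}\label{decay}
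|W(t)|_1\le C\ep e^{-\lambda_0t}.
\end{equation}
\end{defn}

The Evans function $D(\lambda,k)$ is defined in \eqref{evans}. It is a $2\times2$ determinant formed from two solutions of a linear ODE on $[0,L]$. It vanishes exactly when the linearized problem has a nontrivial solution $e^{\lambda t+i\eta\cdot y}\hat W(x)$ with $|\eta|=k$.

\begin{thm}\label{T1}
A planar transonic shock is exponentially stable if and only if
\begin{enumerate}
\item[(H1)] $\bar E(x)\ne0$ for all $x\in[x_0,L]$, and
\item[(H2)] $D(\lambda,|\eta|)\ne0$ for all $\Re\lambda\ge0$ and $\eta\in\ell^{-1}\mathbb Z^{d-1}$.
\end{enumerate}
In that case \eqref{decay} holds for every norm $|W(t)|_j$, with the same $\lambda_0$ and with $n,\ep_0,C$ depending on $j$. Moreover, if {\rm(H1)} holds, the zeros of $D$ in $\{\Re\lambda\ge0,\ k\ge0\}$ form a bounded set, so {\rm(H2)} concerns only finitely many $\eta$.
\end{thm}

The next theorem involves no spectral hypothesis.

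\begin{thm}\label{T2}
Suppose that $\bar E(x_0)>0$.
\begin{enumerate}
\item[(a)] There is $\ell_*>0$ such that the shock is exponentially stable whenever $\ell<\ell_*$.
\item[(b)] There is $a_*>0$ such that, for $a<a_*$, the restriction of the flow to the channel $(x_0-a,x_0+a)\times\mathbb T$ is exponentially stable for every $\ell$.
\end{enumerate}
\end{thm}

Some restriction on the channel is necessary. For constant $b$, the state $(\rho,E)=(b,0)$ is a center of \eqref{steady}, surrounded by closed supersonic orbits.

\begin{thm}\label{T3}
{\rm(a)} Suppose that $D(\lambda,|\eta|)=0$ for some $\Re\lambda>0$ and $\eta\in\ell^{-1}\mathbb Z^{d-1}$. Then the shock is nonlinearly unstable in the following sense. There is $\ep_*>0$ such that, for every $n$, there are data compatible of order $n$ and arbitrarily small in $H^{4n}$ for which no global solution satisfies $\sup_t|W(t)|_1\le\ep_*$.

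{\rm(b)} Let $b$ be constant and $\bar E(x_0)>0$. Suppose that the supersonic part of the flow lies on a closed orbit sufficiently near $(b,0)$, and prolong it upstream by a sufficiently large number of periods. Then the hypothesis of {\rm(a)} holds, with $\lambda$ real, for all sufficiently large $\ell$.
\end{thm}

\begin{rmk}
No smallness is assumed on the strength of the shock or on the variation of $b$. In Theorem \ref{T2}(a) the length is arbitrary as well.
\end{rmk}

\begin{rmk}
The one-dimensional theorem of \cite{LRXX} does not carry over unchanged. It allows $\bar E(x_0)$ to be zero or slightly negative, but by Theorem \ref{T1} a shock with $\bar E(x_0)\le0\le\bar E(L)$ is not exponentially stable in any channel, however narrow. It also applies to all the shocks of Theorem \ref{T3}(b).
\end{rmk}

\begin{rmk}
When (H1) fails, we prove that exponential stability fails; we do not claim that perturbations grow. Outside the cases of Theorems \ref{T2} and \ref{T3}(b), condition (H2) has to be checked from the ODE.
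\end{rmk}

For gas flow in nozzles, global stability of transonic shocks under quasi-one-dimensional or symmetric perturbations was proved in \cite{Liu,XY,RXX}. Nonlinear stability of discontinuous waves of balance laws is known for scalar equations \cite{DR} and, under a spectral condition, for one-dimensional Riemann shocks of systems \cite{FR}. The feedback between vorticity and sound behind a shock in an external potential has been studied at the linear level in astrophysics \cite{Fo}. We use the local linear theory of Majda and M\'etivier \cite{Ma,Me}, which is stated in \S\ref{app}.

The role of (H1) is geometric, as in the work of Ralston \cite{Ral} and Rauch--Taylor \cite{RT}. Sound with frequency $\tau$ and transverse wave number $k$ propagates where $\tau^2>(p'(\bar\rho)-\bar u^2)k^2$. A zero of $\bar E$ is a minimum of $p'(\bar\rho)-\bar u^2$ and so creates a wave guide. If there is no zero, every ray meets the shock or the exit.

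The problem is formulated in \S\ref{form}. In \S\ref{lin} we show that both ends of the subsonic region absorb sound, and we derive a high frequency estimate without loss of derivatives. In \S\ref{stab} we prove nonlinear stability by interpolating a decaying low norm with a growing high norm, a device familiar from quasilinear wave equations (see, e.g., \cite{HV}). The necessity of (H1) and (H2), and Theorem \ref{T3}, are proved in \S\ref{inst}.

\section{Formulation of the Problem}\label{form}

From now on $\rho,u,E$ denote the background, and a bar over a perturbation denotes complex conjugation. We write $[f]=f_+-f_-$ for the jump at $x_0$, and
\[
c^2=p'(\rho),\qquad \kappa=c^2-u^2,\qquad r=\rho_+/\rho_->1 .
\]
By \eqref{steady}, $\kappa\rho'=\rho E$. Since $d\kappa/d\rho>0$ and $b<\rho_s$,
\begin{equation}\label{geom}
\kappa>0,\qquad E'>0,\qquad \kappa'\text{ is a positive smooth multiple of }E\qquad\text{on }[x_0,L].
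\end{equation}
The jump conditions and the convexity of $p$ give
\begin{equation}\label{majda}
(r-1)u_+^2=[p]/\rho_+\le c_+^2[\rho]/\rho_+<c_+^2 .
\end{equation}

\subsection{The problem on a fixed domain}
The Euler equations are symmetric hyperbolic in $(h,\mathbf u)$. In the unknowns \eqref{good}, the problem therefore takes the form
\begin{align*}
\textstyle\sum_{j}\mathsf A_j(x,\bW)\partial_jU+\mathsf C(x,\bW)&=0&&\text{in }\Omega_\pm,\\
\mathsf H(U_\pm,\sigma,\nabla_{t,y}\sigma)&=0&&\text{on }x=x_0,\\
\dv\mathsf K(x,\bW)+\mathsf K_0(x,\bW)&=0&&\text{in }\Omega .
\end{align*}
Here $\partial_j$ runs over $\partial_t,\partial_x,\nabla_y$, and the $\mathsf A_j$ are symmetric and independent of $\phi$. All functions are smooth on each side, and $\mathsf C,\mathsf H,\mathsf K,\mathsf K_0$ vanish at $\bW=0$. The last equation is tested against $H^1$ functions vanishing at $x=L$, which encodes the condition $\phi_x=0$ at $x=0$. The conditions $U=0$ at $x=0$ and $q=\phi=0$ at $x=L$ are always understood.

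Let $\L$ be the linearization at $W=0$. Given a small perturbation $A$ with array $\mathbf A$, let $\L_A$ be obtained from $\L$ by replacing $\mathsf A_j(x,0)$ with $\mathsf A_j(x,\mathbf A)$ and $d\mathsf H(0)$ with $d\mathsf H(\mathbf A)$. The nonlinear problem is then the case $F=0$ of
\begin{equation}\label{NL}
\L_WW=Q(\bW)+F .
\end{equation}
Here $Q$ is a smooth function of $(x,\bW)$ that vanishes to second order at $\bW=0$. A source $F$, like $Q$, has an interior part $f$, a part $g$ on $x=x_0$, and a part $(\mathbf j,j_0)$ that enters the Poisson equation as $\dv\mathbf j+j_0$.

Let $\|W\|_{N,\gamma}$ be the sum, over $|\alpha|\le N$, of the $L^2$ norms of $e^{-\gamma t}\partial^\alpha\bW$ on $\mathbb R\times\Omega_\pm$ and of $e^{-\gamma t}\partial_{t,y}^\alpha U$ on the two sides of $x=x_0$. Define $\|F\|_{N,\gamma}$ in the same way from $f,g,\mathbf j,j_0$. The following lemma is proved in \S\ref{app}.

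\begin{lem}\label{frozen}
There is $\gamma_0\ge1$, and there are constants $\ep_N,C_N>0$, such that the following holds.

{\rm(i)} If $\sup_t|A(t)|_1\le\ep_1$ and $\gamma\ge\gamma_0$, then $\L_AW=F$ has a unique solution with
\begin{equation}\label{L2}
\|W\|_{0,\gamma}\le C_0\|F\|_{0,\gamma}.
\end{equation}
If $F=0$ for $t<T$, then $W=0$ for $t<T$. Hence \eqref{L2} also holds with the norms restricted to $t<T$. For $A=0$, $\mathbb T$ may be replaced by $\mathbb R^{d-1}$.

{\rm(ii)} Let $A$ and $F$ also be smooth and compactly supported in $t$, with $A=0$ outside a time interval $I$ of length at least $1$. Then $\|W\|_{N,\gamma_0}<\infty$ for all $N$, and
\begin{align}
\|W\|_{N,\gamma_0}&\le C_N\|F\|_{N,\gamma_0}&&\text{if }\sup_t|A|_N\le\ep_N,\label{high1}\\
\|W\|_{N,\gamma_0}&\le C_N\big(\|F\|_{N,\gamma_0}+\|A\|_{N,\gamma_0}\sup_{I}|W|_1\big)&&\text{if }\sup_t|A|_1\le\ep_N.\label{high2}
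\end{align}
\end{lem}

It is essential that $\gamma_0$ does not depend on $N$.

\subsection{The Evans function}
Consider perturbations proportional to $e^{\lambda t+i\eta\cdot y}$, and let $k=|\eta|$. Let $v$ and $w$ be the components of $\mathbf v$ along $e_1$ and $\eta$; if $\eta=0$, any transverse direction will do. The other components of $\mathbf v$ decouple. They satisfy transport equations $(\lambda+u\partial_x)v_j=\text{source}$, vanish at $x=0$ and have prescribed jumps. They are thus bounded by the sources for bounded $\Re\lambda$, and we omit them.

The perturbations of density, current and Bernoulli function are
\[
\varrho=\rho q/c^2,\qquad m=\rho v+u\varrho,\qquad B=uv+q .
\]
Conversely, $\kappa\varrho=\rho B-um$ and $\kappa v=c^2m/\rho-uB$. To first order, \eqref{good} is the perturbation at a fixed physical point. So, up to nonzero factors in each equation, the linearized problem with sources is
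\begin{equation}\label{ode}
\begin{cases}
\lambda\varrho+m'+ik\rho w=f_0,\qquad \lambda v+(B-\phi)'=f_1,\\
\lambda w+uw'+ik(q-\phi)=f_2,\qquad \phi''-k^2\phi=\varrho-[\rho]\sigma\delta_{x_0},\\
[m]-\lambda[\rho]\sigma=g_0,\quad [\rho B+um]+[\rho]E\sigma=g_1,\quad [w]+ik[u]\sigma=g_2,\\
U(0)=0,\quad\phi'(0)=0,\qquad q(L)=g_3,\quad \phi(L)=0 .
\end{cases}
\end{equation}
The third line comes from the jump conditions for mass, normal momentum and tangential momentum. The datum $g_3$ is needed only in \S\ref{trap}.

Since $u\kappa\neq0$, the equations can be integrated from $x=0$ to $x=L$ once $\phi(0)$ and $\sigma$ are given. For $f=g=0$, let $\hat W_1$ correspond to $(\phi(0),\sigma)=(1,0)$ and $\hat W_2$ to $(0,1)$. Set
\begin{equation}\label{evans}
D(\lambda,k)=\phi_1(L)q_2(L)-\phi_2(L)q_1(L).
\end{equation}
This function is entire in $\lambda$ and jointly continuous. It is real for real $\lambda$, as one sees by using $iw$ as an unknown. Where $D\ne0$, problem \eqref{ode} has a unique solution, holomorphic in $\lambda$ and locally uniformly bounded by the data. Moreover,
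\begin{equation}\label{far}
D(\lambda,k)\neq0\qquad\text{for all }\Re\lambda\ge\gamma_0,\ k\ge0 .
\end{equation}
Indeed, otherwise multiply the corresponding mode by a cutoff $\chi(\ep t,\ep y)$. As $\ep\to0$, this contradicts \eqref{L2} on $\mathbb R^{d-1}$ with $\gamma=\Re\lambda$.

\section{Linear Estimate at High Frequencies}\label{lin}

In this section $\lambda=\gamma+i\tau$ with $-1\le\gamma\le\gamma_0$, and $\Lambda=(|\lambda|^2+k^2)^{1/2}$ is large. We write $\|\cdot\|$ for the $L^2$ norm in $x$, $\nabla\phi=(\phi',ik\phi)$ and $\gamma_\pm=\max(\pm\gamma,0)$. For a solution of \eqref{ode}, put
\begin{gather*}
\F=\|f\|+|g|,\qquad \R=\F+\X/\Lambda,\\
\X=\|U\|+|U(x_0-)|+|U(x_0+)|+|U(L)|+\Lambda|\sigma|+\F .
\end{gather*}

\begin{prop}\label{HF}
{\rm(i)} For each $\gamma_1>0$ there are $C,\Lambda_0$ such that
\begin{equation}\label{res}
\X+\|\nabla\phi\|\le C\F\qquad\text{if }\gamma_1\le\gamma\le\gamma_0,\ \Lambda\ge\Lambda_0 .
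\end{equation}
{\rm(ii)} If {\rm(H1)} holds, then \eqref{res} holds with some $\gamma_1<0$.
\end{prop}

\begin{proof}
The proof has five steps. Steps 1--4 do not use (H1).

\emph{Step 1: The field and the supersonic region.} The Poisson equation gives
\[
\|\nabla\phi\|^2=-\int\varrho\bar\phi\,dx+[\rho]\sigma\bar\phi(x_0).
\]
Hence $\|\nabla\phi\|\le C\big((1+k)^{-1}\|U\|+|\sigma|\big)$. Now multiply the same identity by $\lambda$, insert the mass equation and its jump condition, and integrate by parts. The terms containing $[m]$ cancel, and
\[
\lambda\|\nabla\phi\|^2=\int(-m\bar\phi'+ik\rho w\bar\phi-f_0\bar\phi)\,dx-g_0\bar\phi(x_0).
\]
Hence $|\lambda|\,\|\nabla\phi\|\le C\X$. Together, the two bounds give $\|\nabla\phi\|\le C\R$, and we treat $\nabla\phi$ as a source.

On $[0,x_0]$ the coefficient of $U'$ in the symmetric form of the equations is positive definite, because $u>c$. The terms with $i\tau$ and $ik$ drop out of the energy identity. By Gronwall's inequality, $\sup_{[0,x_0]}|U|\le C\R$.

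Put $S=[\rho]\sigma/\rho_+$, so that $-[u]\sigma=ru_+S$. Since $|\sigma|\le\R$, the jump conditions give
\begin{equation}\label{jump}
V:=(m,B,w)=(\rho\lambda,\,-u\lambda,\,ikru)\,S+O(\R)\qquad\text{at }x_0+.
\end{equation}

\emph{Step 2: Splitting off the vorticity.} On $[x_0,L]$ we have $V'=\M V+\tilde f$, where $\|\tilde f\|\le C\R$ and
\[
\M V=-\big(\lambda\varrho+ik\rho w,\ \lambda v,\ (\lambda w+ikq)/u\big).
\]
The linear form $\mathsf lV=ikB+\lambda w$ does not depend on $x$, and $\mathsf l\M=-(\lambda/u)\mathsf l$. Thus $Z=\mathsf lV$ satisfies $Z'=-(\lambda/u)Z+\mathsf l\tilde f$. By \eqref{jump},
\begin{equation}\label{Z}
Z(x_0)=ik\lambda u(r-1)S+O(\Lambda\R),\qquad \sup|Z|\le C\Lambda(\Lambda|S|+\R).
\end{equation}
The plane $\Pi=\ker\mathsf l=\{(m,-\lambda\psi,ik\psi)\}$ is invariant under $\M$. In the coordinates $(\psi,m)$,
\[
\M|_\Pi=\begin{pmatrix}\lambda u/\kappa& c^2/(\rho\kappa)\\ \rho(k^2+\lambda^2/\kappa)&\lambda u/\kappa\end{pmatrix},\qquad
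\det\Big(\M|_\Pi+\frac\lambda u\Big)=\frac{c^2(\lambda^2-u^2k^2)}{u^2\kappa}.
\]
Since $\gamma$ is bounded, $|\lambda^2-u^2k^2|\ge\Lambda^2/C$. So the inverse of $\M|_\Pi+\lambda/u$ and its $x$-derivative are $O(\Lambda^{-1})$ in the norm of $\mathbb C^3$. The vector
\[
\mathsf r_0=\frac{(ik\rho u,\ iku^2,\ \lambda)}{\lambda^2-u^2k^2}
\]
satisfies $\M\mathsf r_0=-(\lambda/u)\mathsf r_0$ and $\mathsf l\mathsf r_0=1$, and it has $q=0$. In particular $\mathsf r_0'\in\Pi$. Define
\[
\mathsf r_1=(\M|_\Pi+\lambda/u)^{-1}\mathsf r_0',\qquad V_a=V-Z(\mathsf r_0+\mathsf r_1)=(m_a,-\lambda\psi,ik\psi)\in\Pi .
\]
Then $|\mathsf r_0|\le C\Lambda^{-1}$ and $|\mathsf r_1|+|\mathsf r_1'|\le C\Lambda^{-2}$. By \eqref{Z}, $|Z\mathsf r_1|+|Z\mathsf r_1'|\le C\R$. Consequently
\begin{equation}\label{Va}
V_a'-\M V_a=\tilde f-(\mathsf l\tilde f)(\mathsf r_0+\mathsf r_1)-Z\mathsf r_1'
\end{equation}
takes values in $\Pi$ and has $L^2$ norm $O(\R)$.

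\emph{Step 3: The acoustic boundary value problem.} At $x=L$, the condition $q=g_3$ and the fact that $\mathsf r_0$ has $q=0$ give $m_a=-(\rho/u)\lambda\psi+O(\R)$. At $x_0+$, subtract $Z\mathsf r_0$ from \eqref{jump} and use \eqref{Z}. This gives
\begin{equation}\label{beta}
m_a=\rho\lambda(1-\beta)S+O(\R),\quad \psi=u(1+\beta)S+O\Big(\frac\R\Lambda\Big),\quad
\beta=\frac{(r-1)u_+^2k^2}{u_+^2k^2+\tau^2}.
\end{equation}
In $\beta$ we have replaced $-\lambda^2$ by $\tau^2$. This changes $\beta$ by $O(\Lambda^{-1})$, and the resulting error is admissible because $|S|\le\R$.

Introduce $z=\int_{x_0}^xc/\kappa\in[0,z_1]$, and set
\begin{gather*}
\mathsf e=\exp\Big(-\lambda\int_{x_0}^x\frac u\kappa\Big),\qquad \nu=\partial_z\log\sqrt{\rho/c},\\
Y=\mathsf e\sqrt{\rho/c}\,\psi,\qquad P=\mathsf e\sqrt{c/\rho}\,m_a+\nu Y .
\end{gather*}
The factor $|\mathsf e|$ is bounded above and below. The system $V_a'=\M V_a$ is equivalent to
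\begin{equation}\label{exact}
Y_z=P,\qquad P_z=(\lambda^2+\kappa k^2+\nu_z+\nu^2)Y .
\end{equation}
The quantities $\|Y\|$, $|Y(0)|$ and $|Y(z_1)|$ are at most $C\X/\Lambda\le C\R$. Bounded multiples of $Y$ can therefore be moved into the errors, and we obtain
\begin{equation}\label{red}
\begin{cases}
Y_z=P+e_1,\qquad P_z=(\kappa k^2-\tau^2+2i\gamma\tau)Y+e_2,\\
P(0)=i\tau\zeta_0Y(0)+O(\R),\qquad P(z_1)=-i\tau\zeta_1Y(z_1)+O(\R),
\end{cases}
\end{equation}
where
\[
\Lambda\|e_1\|+\|e_2\|\le C\R,\qquad \zeta_0=\frac{c_+}{u_+}\,\frac{1-\beta}{1+\beta},\qquad \zeta_1=\frac cu(L)>0 .
\]
Let $\E=\|P\|+\Lambda\|Y\|$ and $\B=\Lambda|Y(0)|+\Lambda|Y(z_1)|$. Since $\beta\ge0$, \eqref{beta} gives $\Lambda|S|\le C(\B+\R)$. With Step 1, \eqref{Z} and \eqref{red}, this yields
\begin{equation}\label{equiv}
\E+\B\le C\X,\qquad \X\le C(\E+\B+\R).
\end{equation}

\emph{Step 4: Absorption at the two ends.} We claim that
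\begin{equation}\label{absorb}
\B^2+\gamma_+\E^2\le C(\gamma_-\E^2+\R\X).
\end{equation}
By \eqref{red},
\[
(P\bar Y)_z=|P|^2+(\kappa k^2-\tau^2+2i\gamma\tau)|Y|^2+e_2\bar Y+P\bar e_1 .
\]
Let $\theta(z)$ be real, smooth and constant near both ends. Integrate the real part against $\theta$, and integrate the imaginary part without a weight:
\begin{gather}
\int\theta\big(|P|^2+(\kappa k^2-\tau^2)|Y|^2\big)dz=O(\R\X/\Lambda),\label{I1}\\
\tau\big(\zeta_0|Y(0)|^2+\zeta_1|Y(z_1)|^2+2\gamma\|Y\|^2\big)=O(\R\X/\Lambda).\label{I2}
\end{gather}
In \eqref{I1} we used that $\zeta_0,\zeta_1$ are real, and that
\[
\int\theta_z\Re(P\bar Y)=-\frac12\int\theta_{zz}|Y|^2+O(\|e_1\|\|Y\|).
\]
We also use the trace inequality on an interval $I$:
\begin{equation}\label{trace}
\Lambda^2\sup_I|Y|^2\le(|I|^{-1}+\Lambda)\int_I(|Y_z|^2+\Lambda^2|Y|^2)\,dz .
\end{equation}

Suppose first that $\tau^2\le\frac12k^2\min\kappa$. Then \eqref{I1} with $\theta=1$ gives $\E^2\le C\R\X/\Lambda$, and \eqref{trace} gives $\B^2\le C\R\X$. So \eqref{absorb} holds.

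Otherwise $|\tau|\ge\Lambda/C$. For $\tau^2\ge\kappa_+k^2$ we have $\beta\le(r-1)u_+^2/c_+^2$, which is less than $1$ by \eqref{majda}. Hence there is $\mu_0>0$ such that
\[
\zeta_0\ge1/C\qquad\text{whenever }\tau^2\ge(1-\mu_0)\kappa_+k^2 .
\]
If instead $\tau^2<(1-\mu_0)\kappa_+k^2$, then $\kappa k^2-\tau^2\ge\Lambda^2/C$ on a fixed neighborhood of $z=0$. Take a cutoff $\theta\ge0$ supported there in \eqref{I1} and apply \eqref{trace}. This gives $\Lambda^2|Y(0)|^2\le C\R\X$. In both cases, \eqref{I2} multiplied by $\tau$ yields
\[
\B^2+\gamma_+\Lambda^2\|Y\|^2\le C(\gamma_-\E^2+\R\X).
\]
Finally, $\|P\|^2\le C(\Lambda^2\|Y\|^2+\R\X)$ by \eqref{I1}. This proves \eqref{absorb}.

If $\gamma\ge\gamma_1>0$, then \eqref{absorb} and \eqref{equiv} give $\X^2\le C\R\X$. That is, $\X\le C\F+C\X/\Lambda$, and (i) follows.

\emph{Step 5: Absence of trapping.} Assume (H1). By \eqref{geom}, $\kappa_z$ does not vanish on $[0,z_1]$. Choose a constant $K$, of the same sign as $\kappa_z$, such that $(K-z)\kappa_z\ge\kappa+1$. Let $H=|P|^2+(\tau^2-\kappa k^2)|Y|^2$. By \eqref{red},
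\begin{align*}
-\big((K-z)H\big)_z={}&|P|^2+\tau^2|Y|^2+\big((K-z)\kappa_z-\kappa\big)k^2|Y|^2\\
&+O\big(|\gamma|\Lambda|P||Y|+|e_2||P|+\Lambda^2|e_1||Y|\big).
\end{align*}
Integration gives $\E^2\le C(\B^2+|\gamma|\E^2+\R\X)$. Combining this with \eqref{absorb}, we get
\[
\E^2+\B^2\le C(\gamma_-\E^2+\R\X).
\]
For $\gamma_-$ small we conclude as before. This proves (ii).
\end{proof}

Proposition \ref{HF}(ii) and \eqref{far} prove the last assertion of Theorem \ref{T1}.

\section{Dynamical Stability of Transonic Shock Solutions}\label{stab}

\subsection{Linear decay}
Suppose that \eqref{res} holds for large $\Lambda$ on a line $\Re\lambda=\gamma$, and that $D(\lambda,|\eta|)\ne0$ on this line for all $\eta\in\ell^{-1}\mathbb Z^{d-1}$. By compactness, the solution operator of \eqref{ode} is then uniformly bounded on the line. Plancherel's theorem gives
\begin{equation}\label{line}
\|W\|_{0,\gamma}\le C\|\L W\|_{0,\gamma}\qquad\text{whenever }\|W\|_{0,\gamma}<\infty .
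\end{equation}
Here a source in the Poisson equation is first removed by solving that equation, which changes $f$ by $O(\|(\mathbf j,j_0)\|)$.

\begin{lem}\label{lindecay}
Assume {\rm(H1)} and {\rm(H2)}. There is $\delta>0$ such that, if $F=0$ for $t<-1$, the solution of $\L W=F$ given by Lemma \ref{frozen} satisfies
\[
\|W\|_{0,\gamma}\le C\|F\|_{0,\gamma}\qquad\text{for }-\delta\le\gamma\le\gamma_0 .
\]
\end{lem}

\begin{proof}
By Proposition \ref{HF}(ii), (H2) and compactness, the solution operator of \eqref{ode} is holomorphic and bounded on a strip $-\delta\le\Re\lambda\le\gamma_0$, uniformly in $\eta$. Let $F$ be smooth and compactly supported in $t$. Move the contour of the inverse Laplace transform from $\Re\lambda=\gamma_0$ to $\Re\lambda=\gamma$, and apply Plancherel's theorem. The general case follows by density.
\end{proof}

\subsection{Uniform a priori estimates and global existence}
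For two small solutions of \eqref{NL} with the same $F$,
\[
\L_{W_1}(W_1-W_2)=Q(\bW_1)-Q(\bW_2)-(\L_{W_1}-\L_{W_2})W_2 .
\]
The right side is bounded pointwise by $C(|W_1|_1+|W_2|_1)|\bW_1-\bW_2|$. By \eqref{L2} on $t<T$, small solutions are therefore determined by their past, or by their initial data (extend the difference by zero). By continuity in time, any solution with the same data as a small solution coincides with it.

\begin{prop}\label{global}
Let $F$ be supported in $-1\le t\le0$.

{\rm(i)} Assume {\rm(H1)} and {\rm(H2)}, and let $j\ge1$. There is $N$ such that, if $\|F\|_{N,\gamma_0}$ is small, then \eqref{NL} has a global solution that vanishes for $t<-1$ and satisfies
\[
|W(t)|_j\le C\|F\|_{N,\gamma_0}e^{-3\delta t/4}.
\]

{\rm(ii)} Let $T>0$ and $N\ge d+2$, and assume neither {\rm(H1)} nor {\rm(H2)}. If $\|F\|_{N,\gamma_0}$ is small, depending on $T$ and $N$, then \eqref{NL} has a solution on $t<T$ that vanishes for $t<-1$. Its $H^N$ norm there is $O(\|F\|_{N,\gamma_0})$.
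\end{prop}

\begin{proof}
All functions in this proof vanish for $t<-1$.

(i) Let $\theta=\delta/(4\gamma_0+4\delta)$. Interpolation on unit time intervals and H\"older's inequality give
\begin{equation}\label{interp}
\|W\|_{i,\gamma+\delta/4}\le C(\|W\|_{0,\gamma}+\|W\|_{s,\gamma_0})\quad\text{if }i\le\theta s,\ -\delta\le\gamma\le\gamma_0 .
\end{equation}
Fix integers $s\ge\max\{j,(d+2)/\theta\}$ and $N\ge(s+d+1)/\theta$, and set
\[
\mathcal K=\{A:\ \|A\|_{0,-\delta}+\|A\|_{N,\gamma_0}\le\ep\}.
\]
For $A\in\mathcal K$, \eqref{interp} (with $N$ in place of $s$) and Sobolev's inequality give
\begin{equation}\label{Adecay}
|A(t)|_s\le C\ep e^{-3\delta t/4}.
\end{equation}
Let $W=\mathcal T(A)$ solve $\L_AW=G:=F+Q(\mathbf A)$. By Moser's inequalities,
\[
\|G\|_{N,\gamma_0}+\|G\|_{0,-\delta}\le C\mu,\qquad \mu:=\|F\|_{N,\gamma_0}+\ep^2 .
\]
To estimate $W$, we may assume that $A$ and $G$ are smooth and compactly supported in $t$. Indeed, cutting off in $t$ and mollifying, first in $(t,y)$ and then in $x$, preserves the bounds above up to a constant. The resulting estimates pass to the weak limit, which is $W$ by uniqueness.

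\emph{Step 1: The intermediate norm.} By \eqref{Adecay} and \eqref{high1}, $\|W\|_{s,\gamma_0}\le C\mu$.

\emph{Step 2: Decay of the low norm.} Write $\L W=G-(\L_A-\L)W$. For $-\delta\le\gamma\le\gamma_0$, \eqref{Adecay} and \eqref{interp} give
\[
\|(\L_A-\L)W\|_{0,\gamma-\delta/2}\le C\ep\|W\|_{1,\gamma+\delta/4}\le C\ep(\|W\|_{0,\gamma}+\mu).
\]
Lemma \ref{lindecay} then yields
\[
\|W\|_{0,\max\{\gamma-\delta/2,\,-\delta\}}\le C(\mu+\|W\|_{0,\gamma}).
\]
Starting from $\gamma=\gamma_0$, we reach $\|W\|_{0,-\delta}\le C\mu$ in finitely many steps. By \eqref{interp} and Sobolev's inequality, $\sup_t|W(t)|_1\le C\mu$.

\emph{Step 3: The highest norm.} Now \eqref{high2} gives $\|W\|_{N,\gamma_0}\le C\mu$. Take $\ep$ to be a large fixed multiple of $\|F\|_{N,\gamma_0}$. If this is small, then $\mathcal T(\mathcal K)\subset\mathcal K$.

\emph{Step 4: Contraction.} For $W_i=\mathcal T(A_i)$,
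\[
\L_{A_1}(W_1-W_2)=Q(\mathbf A_1)-Q(\mathbf A_2)-(\L_{A_1}-\L_{A_2})W_2 .
\]
By \eqref{L2} and \eqref{Adecay}, $\|W_1-W_2\|_{0,\gamma_0}\le C\ep\|A_1-A_2\|_{0,\gamma_0}$. The set $\mathcal K$ is closed in this norm, by weak compactness. So $\mathcal T$ has a fixed point, and the fixed point satisfies \eqref{Adecay}.

(ii) Repeat the iteration on the ball $\|A\|_{N,\gamma_0}\le\ep$, with $A$ replaced by $\chi A$. Here $\chi(t)=1$ for $t\le T$ and $\chi(t)=0$ for $t\ge T+1$. On a bounded time interval, $\sup|W|_1\le C_T\|W\|_{N,\gamma_0}$. Thus \eqref{high2} gives
\[
\|W\|_{N,\gamma_0}\le C\big(\mu+\ep\|W\|_{N,\gamma_0}\big),
\]
and the ball is preserved. Step 4 is unchanged.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T1}: sufficiency]
Take $N$ from Proposition \ref{global}(i) and $n=N+d+5$. Let $(U_i,\sigma_i)$, $i\le n$, be the formal time derivatives of the data. By the trace theorem and elliptic regularity for the transmission problem, each step of their computation costs at most two derivatives. Hence they are $O(\ep)$ in $H^{2n-1}$. Put
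\[
(U^a,\sigma^a)=\chi(t)\sum_{i\le n}\frac{t^i}{i!}(U_i,\sigma_i),
\]
where $\chi=1$ near $0$ and $\chi=0$ for $t\le-1$. Let $\phi^a$ solve the corresponding Poisson equation exactly.

By compatibility, $W^a$ satisfies the boundary conditions, and $\L_{W^a}W^a-Q(\bW^a)$ vanishes to order $n-1$ at $t=0$. Let $F$ equal this residual for $t<0$ and vanish for $t>0$. Then $\|F\|_{N,\gamma_0}\le C\ep$. By uniqueness, the global solution of \eqref{NL} equals $W^a$ for $t\le0$. It therefore takes the prescribed data, and it solves the original problem for $t\ge0$. The decay holds with $\lambda_0=3\delta/4$.
\end{proof}

\subsection{Narrow channels and short channels}
Let $E(x_0)>0$. Then (H1) holds by \eqref{geom}. We first show that
\begin{equation}\label{k0}
D(\lambda,0)\ne0\qquad\text{for }\Re\lambda\ge0,
\end{equation}
using the energy identity of \cite{LRXX}.

Consider a solution of \eqref{ode} with $k=0$ and $f=g=0$. Upstream, $U=0$ and $\phi'=0$. Downstream, $w=0$, and $G=\phi'$ satisfies
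\[
\varrho=G',\quad m=-\lambda G,\quad \rho v=-\lambda G-uG',\quad \rho B=\kappa G'-\lambda uG,\quad \lambda v+B'=G .
\]
The boundary conditions are $G'(L)=0$ and $\rho B=(\lambda u+E)G$ at $x_0$, and $G(x_0)=-[\rho]\sigma$. Multiply the last equation by $\overline{\lambda G}$, integrate, and take the real part:
\begin{gather*}
\mathcal I\,\Re\lambda+|\lambda|^2\Big(\frac u\rho|G|^2(x_0)+\frac u\rho|G|^2(L)\Big)=0,\\
\mathcal I=\int_{x_0}^L\Big(\frac{|\lambda G|^2+\kappa|G'|^2}{\rho}+|G|^2\Big)dx+\frac E\rho|G|^2(x_0).
\end{gather*}
If $\lambda\ne0$, then $G(L)=G'(L)=0$, so $G=0$. If $\lambda=0$, multiplying by $\bar G$ instead gives $\mathcal I=0$. In either case the solution is trivial, which proves \eqref{k0}.

\begin{proof}[Proof of Theorem \ref{T2}]
(a) The function $D$ does not depend on $\ell$, and its zeros with $\Re\lambda\ge0$ have $k$ bounded. For small $\ell$, every nonzero $\eta\in\ell^{-1}\mathbb Z^{d-1}$ exceeds this bound. With \eqref{k0}, this gives (H2).

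(b) For fixed $a$, the zeros of $D$ with $\Re\lambda\ge0$ form a bounded set, and there are none at $k=0$. By Rouch\'e's theorem and continuity in $k$, it suffices to exclude zeros with $\lambda=i\tau$. So consider a nontrivial solution of \eqref{ode} with $\lambda=i\tau$ and $f=g=0$. Let $\ep>0$ be small. All constants below are independent of $a$.

\emph{Case $a\Lambda\le\ep$.} Integrating the Poisson equation gives
\[
\sup|\nabla\phi|\le C(|\sigma|+a\sup|U|).
\]
By Gronwall's inequality, $|U|\le Ca\sup|\nabla\phi|$ upstream, and $|U|\le C\big((1+\Lambda)|\sigma|+a\sup|\nabla\phi|\big)$ downstream. Hence $|\nabla\phi|\le C|\sigma|$. In particular $\sigma\ne0$, and we normalize $S=1$. With all background quantities evaluated at $x_0+$,
\[
V(x_0+)=(\rho\lambda,\ -u\lambda-E,\ ikru)+O(a).
\]
Let $\mu=1+|\tau|+ak^2$, and let $M$ be the supremum of $|m|+|B|$ downstream. The equation for $w$ gives $w=ikru+O\big(a(|\tau|k+kM+1)\big)$. Therefore
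\[
m'=\rho ruk^2+O\big((1+\Lambda)(M+\mu)\big),\qquad B'=O(\Lambda M+1).
\]
For small $a$ and $\ep$ it follows that $M\le C\mu$. The exit condition $\rho B=um$ then becomes
\[
2iu\tau+E+aru^2k^2=O\big((a+\ep)\mu\big).
\]
Since $E>0$, the left side has modulus at least $\mu/C$. This is impossible for small $a$ and $\ep$. We now fix $\ep$.

\emph{Case $a\Lambda\ge\ep$.} We apply the proof of Proposition \ref{HF}(ii). Its constants depend only on bounds for the background, a lower bound for $\kappa_z$ and an upper bound for the length, except through the cutoff $\theta$ and through \eqref{trace}. For small $a$, the inequality $\tau^2<(1-\mu_0)\kappa_+k^2$ makes $\kappa k^2-\tau^2\ge\Lambda^2/C$ on the whole interval. So we may take $\theta=1$. In \eqref{trace}, $z_1^{-1}\le C\Lambda/\ep$. We obtain $\X\le C_\ep\X/\Lambda\le C_\ep'a\X$, which is impossible for small $a$.
\end{proof}

\section{Instability}\label{inst}

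\subsection{Trapped waves}\label{trap}

\begin{prop}\label{trapped}
If {\rm(H1)} fails, then for every $\ep>0$ and all sufficiently large $k$, the function $D(\cdot,k)$ has a zero with $|\Re\lambda|<\ep$.
\end{prop}

\begin{proof}
Let $z_*\in[0,z_1]$ correspond to the zero of $E$. By \eqref{geom}, there is $\omega>0$ such that
\[
\kappa=\kappa_*+\omega^2(z-z_*)^2+O(|z-z_*|^3),\qquad \kappa-\kappa_*\ge(z-z_*)^2/C .
\]
Write $\lambda=i\sqrt{\kappa_*}\,k+\mu$, and put $\mu_j=i(2j+1)\omega/(2\sqrt{\kappa_*})$. We may assume $\ep<\min\{1,\omega/\sqrt{\kappa_*}\}$. We claim that, for large $k$,
\begin{equation}\label{circle}
\X\le C\F\qquad\text{on the circle }|\mu-\mu_1|=\ep .
\end{equation}
Otherwise there are solutions with $k\to\infty$, $\X=1$, $\R\to0$, and $\mu$ converging on the circle. By \eqref{equiv} and \eqref{absorb}, $\B\le C$ and $1/C\le\E\le C$. Since $\tau^2=\kappa_*k^2+O(k)$, \eqref{I1} with $\theta=1$ gives
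\[
\|P\|^2+k^2\|(z-z_*)Y\|^2\le C/k .
\]
In particular $k\|Y\|\ge1/C$. Set $Y_k(\xi)=k^{3/4}Y(z_*+k^{-1/2}\xi)$. Then $\|Y_k\|\ge1/C$, and $Y_k$, $Y_k'$, $\xi Y_k$ are bounded in $L^2$. The values of $Y_k$ at the end points are $O(k^{-1/4})$. By \eqref{red}, a subsequence converges in $L^2$ to a nonzero solution of
\[
-Y''+\omega^2\xi^2Y=-2i\sqrt{\kappa_*}\,\mu Y .
\]
The limit is defined on $\mathbb R$ or, if $z_*$ is an end point, on a half line with $Y(0)=0$. The eigenvalues of these harmonic oscillators are among the numbers $(2j+1)\omega$. So $\mu$ is one of the $\mu_j$, and none of these lies on the circle. This proves \eqref{circle}.

Suppose that $D(\cdot,k)$ has no zero inside the circle. The maximum principle then gives $\|U\|\le C\F$ at $\mu=\mu_1$, with $C$ independent of $k$. Now take
\[
Y=k^{-3/4}\xi e^{-\omega\xi^2/2},\qquad \xi=k^{1/2}(z-z_*),\qquad P=Y_z .
\]
Let $V$ be the corresponding element of $\Pi$ downstream. Let $U=0$ upstream and $\sigma=0$, and let $\phi$ solve the Poisson equation. Then $\|U\|\ge1/C$ and $\|\nabla\phi\|\le C/k$. The error in \eqref{exact} is $O(k^{-1/2})$ in $L^2$, and $V=O(k^{-1/4})$ at both ends. So this is a solution of \eqref{ode} with $\F=O(k^{-1/4})$, a contradiction for large $k$.
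\end{proof}

\subsection{From linear modes to the nonlinear problem}
Suppose that $D(\lambda,|\eta|)=0$ with $\eta\in\ell^{-1}\mathbb Z^{d-1}$, and let $\gamma_*=\Re\lambda$. Let $W_*$ be the real part of a corresponding mode, chosen to be nonzero. Write $\|\cdot\|_{(T)}$ for the $L^2$ norm on $(T,T+1)\times\Omega_\pm$. Then $\|\bW_*\|_{(T)}\ge e^{\gamma_*T}/C$.

Let $\chi(t)=0$ for $t\le-1$ and $\chi(t)=1$ for $t\ge-1/2$. The source $F_*=\L(\chi W_*)$ is smooth and supported in $[-1,-1/2]$. Let $W^\ep$ be the solution given by Proposition \ref{global}(ii) for $F=\ep F_*$, with $N$ large depending on $n$. Its value at $t=0$ is compatible of order $n$ and is $O(\ep)$ in $H^{4n}$. By uniqueness, this value does not depend on the time $T$ in that proposition.

\begin{proof}[Proof of Theorem \ref{T1}: necessity]
Suppose that the shock is exponentially stable with rate $\lambda_0$, and that (H1) or (H2) fails. By Proposition \ref{trapped} in the first case, and trivially in the second, there is a mode with $\gamma_*>-\lambda_0$.

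By \eqref{L2}, $\|\bW^\ep-\ep\bW_*\|_{(T)}\le C_T\ep^2$ for $T\ge0$ and small $\ep$. By \eqref{decay} and uniqueness, $\|\bW^\ep\|_{(T)}\le C\ep e^{-\lambda_0T}$. Divide by $\ep$ and let $\ep\to0$. We get $e^{\gamma_*T}\le Ce^{-\lambda_0T}$ for all $T\ge0$, which is false.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T3}{\rm(a)}]
Here $0<\gamma_*<\gamma_0$. By Proposition \ref{HF}(i) and \eqref{far}, the functions $D(\cdot,|\eta|)$, $\eta\in\ell^{-1}\mathbb Z^{d-1}$, have only finitely many zeros in all with $\Re\lambda\ge\gamma_*/2$. So \eqref{line} holds for some $\gamma\in(0,\gamma_*)$.

Suppose that $W^\ep$ continues to a global solution $W$ with $\sup_t|W|_1\le\ep_*$. Then $\|W\|_{0,\gamma}<\infty$, and
\[
\L W=\ep F_*+R,\qquad |R|\le C\ep_*|\bW| .
\]
For small $\ep_*$, \eqref{line} gives $\|W\|_{0,\gamma}\le C\ep$. Next apply \eqref{L2} to $W-\ep\chi W_*$:
\[
\|W-\ep\chi W_*\|_{0,\gamma_0}\le C\|R\|_{0,\gamma_0}\le C\ep_*\ep .
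\]
Evaluating both bounds on $(T,T+1)$, we find
\[
e^{\gamma_*T}\le C(e^{\gamma T}+\ep_*e^{\gamma_0T}),
\]
with $C$ independent of $\ep$, $\ep_*$, $n$ and $T$. This fails if $T$ is fixed large and then $\ep_*$ is fixed small.
\end{proof}

\subsection{A long supersonic region}
We prove Theorem \ref{T3}(b). Let $X=x_0$ tend to infinity by the addition of whole periods, with the subsonic part fixed. Write $\langle\cdot\rangle$ for the average over a period. Then $\langle\rho\rangle=b$ and $\langle u'\rangle=0$. Note also that $uE/\kappa=-u'$.

\emph{Step 1: Hill's equation.} Since $b$ is constant, $E$ solves
\begin{equation}\label{hill}
\varphi''=(\rho/\kappa)\varphi .
\end{equation}
We claim that there is a second solution $G+\varsigma xE$, with $G$ periodic, $\varsigma$ constant and Wronskian $E(G+\varsigma xE)'-E'(G+\varsigma xE)=1$, such that
\begin{equation}\label{Gamma}
\Gamma:=-\big\langle Gu/\kappa+\varsigma(u-J/b)\big\rangle>0 .
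\end{equation}
A shift of the origin adds a multiple of $E$ to $G$ and does not change $\Gamma$, so we may choose the origin freely.

The function $H=h(\rho)+J^2/(2\rho^2)$ satisfies $H'=E$ and $H''=\rho(H)-b$, where $d\rho/dH=\rho/\kappa<0$. Parametrize the closed orbits by $H(0)=H|_{\rho=b}+e$, $H'(0)=0$. Then $H=\Theta(x/\varpi(e),e)$, where the period $\varpi$ and the $1$-periodic function $\Theta$ are smooth near $e=0$. The function
\[
\partial_eH=\Theta_e-(\varpi'/\varpi)xE
\]
solves \eqref{hill}. Its Wronskian with $E$ is $-E'(0)=\omega^2e+O(e^2)$, where now $\omega^2=b/|\kappa(b)|$. After normalization,
\[
G=\frac{\cos\omega x}{\omega^2e}+O(1),\qquad \varsigma=O(1/e),\qquad \rho-b=-\omega^2e\cos\omega x+O(e^2).
\]
Since $\langle\rho\rangle=b$, we have $\langle u-J/b\rangle=O(e^2)$. Averaging $G''-(\rho/\kappa)G=-2\varsigma E'$ gives $\langle\rho G/\kappa\rangle=0$. Therefore
\[
\Gamma=-\Big\langle\frac{\rho G}{\kappa}\Big(\frac J{\rho^2}-\frac J{b^2}\Big)\Big\rangle+O(e)=\frac{J}{b^2|\kappa(b)|}+O(e),
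\]
which is positive for small $e$.

\emph{Step 2: The supersonic region.} Consider $\hat W_1$ at $\lambda=0$, with $k^2=KX^{-3}$ and $K>0$ fixed. Upstream, $\phi=1+B$. Writing $w=ik\psi$, we have
\begin{gather*}
B''-\frac\rho\kappa B=\mathsf f:=k^2(1+B)-\frac{um}\kappa,\\
m'=k^2\rho\psi,\qquad \psi'=\frac1u+\frac{c^2m/\rho-uB}{\kappa},
\end{gather*}
with zero initial values. By variation of constants,
\begin{gather*}
B=\alpha_1E+\alpha_2G,\qquad B'=\alpha_1E'+\alpha_2(G'+\varsigma E),\\
\alpha_1'=\varsigma\alpha_2-G\mathsf f,\qquad \alpha_2'=E\mathsf f=k^2E(1+B)+u'm .
\end{gather*}
Rescale by $x=Xs$, $\psi=X\hat\psi$, $m=\hat m/X$ and $\alpha_2=(u\hat m+\hat\alpha)/X$. Up to terms whose coefficients are $O(1/X)$,
\[
\hat\psi_s=\frac\rho J+u'\alpha_1,\quad \hat m_s=K\rho\hat\psi,\quad \hat\alpha_s=-KJ\hat\psi,\quad
(\alpha_1)_s=\varsigma\hat\alpha+\Big(\varsigma u+\frac{Gu}\kappa\Big)\hat m .
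\]
The coefficients of this linear system are periodic in $Xs$. By an integration by parts and Gronwall's inequality, its solution converges uniformly on $0\le s\le1$ to that of the averaged system, namely
\[
\hat\psi=\frac{bs}J,\qquad \hat m=\frac{Kb^2s^2}{2J},\qquad \hat\alpha=-\frac Jb\hat m,\qquad \alpha_1=-\frac{\Gamma Kb^2s^3}{6J}.
\]
Put $K_1=\Gamma Kb^2/(6J)>0$. As $X\to\infty$,
\[
(m,w,B,\phi,\phi')\to(0,\ 0,\ -K_1E,\ 1-K_1E,\ -K_1E')\qquad\text{at }x_0- .
\]

\emph{Step 3: The sign of $D$.} Downstream we may pass to the limit $k=0$. There $m=0$, $B-\phi$ is constant, $B$ solves \eqref{hill}, and $q=c^2B/\kappa$.

Let $E_*=[\rho]E(x_0)/\rho_+>0$. The solution $\hat W_2$ has $B_2(x_0+)=-E_*$, $B_2'(x_0+)=-[\rho]$ and $\phi_2=B_2+E_*$. Since $\rho/\kappa>0$, we get $B_2(L)<0$. By the jump conditions, the limit of $\hat W_1+K_1\hat W_2$ has $B=-K_1E$ and $\phi=1-K_1E$ downstream. Therefore
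\[
D(0,0)=\frac{c^2}\kappa B_2\Big|_{x=L}<0,\qquad
D(0,k)\to\frac{c^2}\kappa\big(B_2+K_1E_*E\big)\Big|_{x=L}.
\]
Since $E(L)>0$, we can fix $K$ so that the limit is positive. Then $D(0,k)>0$ for large $X$ and $k^2=KX^{-3}$. Fix such an $X$. By continuity, $D(0,k)>0$ for all $k$ in an open interval.

By \eqref{k0} and \eqref{far}, $D(\gamma_0,k)$ has the sign of $D(0,0)$ for every $k$, so it is negative. Hence $D(\cdot,k)$ has a zero in $(0,\gamma_0)$ for each $k$ in that interval. For all large $\ell$, the interval contains $|\eta|$ for some $\eta\in\ell^{-1}\mathbb Z^{d-1}$. This completes the proof of Theorem \ref{T3}. \qed

\section{Appendix: The Problem with Frozen Coefficients}\label{app}

We prove Lemma \ref{frozen}. In this section $\|\cdot\|$ and $|\cdot|$ are the $L^2$ norms with weight $e^{-\gamma t}$ in the interior and on $x=x_0$. Put
\begin{gather*}
\mathcal N(U,\sigma)^2=\gamma\|U\|^2+|U_\pm|^2+\gamma^2|\sigma|^2+|\nabla_{t,y}\sigma|^2,\\
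\mathcal N'(f,g)^2=\gamma^{-1}\|f\|^2+|g|^2 .
\end{gather*}
We use the following theorem of Majda \cite{Ma}, in the form due to M\'etivier \cite[\S\S2--3]{Me}; see also \cite[Chapters 12 and 15]{BS}.

\medskip
\noindent\emph{A planar Lax shock of the isentropic Euler equations with $(r-1)u_+^2<c_+^2$ is uniformly stable. Let two states on the half spaces $\pm(x-x_0)>0$, and the gradient of a front, be Lipschitz and uniformly close to their values for this shock. Consider the linear problem formed by the principal part of the Euler equations in coordinates following the front, and by the linearized Rankine--Hugoniot conditions, with these coefficients and with sources $(f,g)$. For $\gamma$ large, depending on the Lipschitz bound, it has a unique solution with $\mathcal N(U,\sigma)\le C\mathcal N'(f,g)$. The solution vanishes for $t<T$ if the sources do. If the coefficients are smooth with bounded derivatives and $\gamma\ge\gamma_N$, the same estimate holds in the tangential norms $\sum_{|\alpha|\le N}\gamma^{N-|\alpha|}\|\partial^\alpha_{t,y}\cdot\|$.}
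\medskip

The hypothesis is \eqref{majda}. Passing from the conserved variables to $(h,\mathbf u)$ changes the problem only by terms of order zero.

\begin{proof}[Proof of Lemma \ref{frozen}]
(i) The linearized Poisson equation determines $\phi$ at each time, and
\[
\|\nabla\phi\|\le C(\|U\|+|\sigma|+\|(\mathbf j,j_0)\|).
\]
We use it to eliminate $\phi$. Cover $\bar\Omega$ by finitely many small patches, and extend the coefficients from each patch to the whole space or to half spaces.

On patches that meet $x=x_0$ we have $\vartheta=1$, and the theorem above applies. On the other patches the system is symmetric hyperbolic with noncharacteristic boundary. At $x=0$ all characteristics enter, and $U=0$. At $x=L$ exactly one enters. There the outgoing energy flux on $\{q=0\}$ is a positive multiple of $|\mathbf v|^2$, so the condition $q=0$ is maximal and strictly dissipative. The classical theory of such problems \cite{BS,RM} gives the same conclusions on these patches.

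Let $R_i$ be the local solution operators. Let $\chi_i$ be a partition of unity, and let $\tilde\chi_i$ be cutoffs equal to $1$ on $\operatorname{supp}\chi_i$. Put $R=\sum\tilde\chi_iR_i\chi_i$. The terms left out are the zero order terms in $U$ and $\sigma$, the force $\nabla\phi$, and the commutators with the cutoffs. Their $\mathcal N'$ norm is at most $C\gamma^{-1}\mathcal N(U,\sigma)$. So $\L_AR$ and $R\L_A$ differ from the identity by $O(\gamma^{-1})$, and a Neumann series gives existence, uniqueness and \eqref{L2} for $\gamma\ge\gamma_0$. Every term of the series preserves vanishing for $t<T$. If $A=0$, no cutoff in $y$ is needed, and the proof applies on $\mathbb R^{d-1}$.

(ii) For smooth $A$ and $\gamma\ge\gamma_N$, the same series converges in the tangential norms of order $N$. The coefficients of $\L$ depend only on $x$. So a tangential derivative $\partial^\alpha=\partial^\alpha_{t,y}$ satisfies
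\[
\L_A\partial^\alpha W=\partial^\alpha F-[\partial^\alpha,\L_A-\L]W .
\]
The right side has compact support in $t$, so \eqref{L2} applies with $\gamma=\gamma_0$.

The coefficients of $\L_A-\L$ are smooth functions of $(x,\mathbf A)$ that vanish at $\mathbf A=0$. Apply Leibniz's rule, or Moser's inequalities on unit time intervals. For $|\alpha|\le N$, the commutator is bounded in $\|\cdot\|_{0,\gamma_0}$ by each of
\begin{gather*}
C_N\sup_t|A|_N\,\|W\|_{N,\gamma_0},\\
C_N\big(\sup_t|A|_1\,\|W\|_{N,\gamma_0}+\|A\|_{N,\gamma_0}\sup_I|W|_1\big).
\end{gather*}
Since $u\kappa\ne0$, the interior equations can be solved for $\partial_xU$ on each side, and the Poisson equation can be solved for $\partial_x^2\phi$. By induction on the number of $x$-derivatives, all derivatives of $\bW$ of order at most $N$ have finite norm. They are bounded by the tangential derivatives, $\|F\|_{N,\gamma_0}$ and the same error terms. For $\ep_N$ small, the terms containing $\|W\|_{N,\gamma_0}$ are absorbed, and \eqref{high1} and \eqref{high2} follow.
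\end{proof}

\begin{thebibliography}{99}

\bibitem{Al} S. Alinhac, \emph{Existence d'ondes de rar\'efaction pour des syst\`emes quasi-lin\'eaires hyperboliques multidimensionnels}, Comm. Partial Differential Equations \textbf{14} (1989), 173--230.

\bibitem{AMPS} U. Ascher, P. Markowich, P. Pietra and C. Schmeiser, \emph{A phase plane analysis of transonic solutions for the hydrodynamic semiconductor model}, Math. Models Methods Appl. Sci. \textbf{1} (1991), 347--376.

\bibitem{BDXX} M. Bae, B. Duan, J. Xiao and C. Xie, \emph{Structural stability of supersonic solutions to the Euler--Poisson system}, arXiv:1602.01892.

\bibitem{BDX} M. Bae, B. Duan and C. Xie, \emph{Subsonic flow for multidimensional Euler--Poisson system}, arXiv:1211.5234.

\bibitem{BDX2} M. Bae, B. Duan and C. Xie, \emph{The steady Euler--Poisson system and accelerating flows with transonic $C^1$-transitions}, arXiv:2308.04694.

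\bibitem{BP} M. Bae and Y. Park, \emph{Radial transonic shock solutions of Euler--Poisson system in convergent nozzles}, arXiv:1702.08514.

\bibitem{BS} S. Benzoni-Gavage and D. Serre, \emph{Multidimensional hyperbolic partial differential equations}, Oxford University Press, 2007.

\bibitem{DR} V. Duch\^ene and L. M. Rodrigues, \emph{Large-time asymptotic stability of Riemann shocks of scalar balance laws}, arXiv:1810.08481.

\bibitem{FR} G. Faye and L. M. Rodrigues, \emph{Exponential asymptotic stability of Riemann shocks of hyperbolic systems of balance laws}, arXiv:2207.12686.

\bibitem{FMZ} Y.-H. Feng, M. Mei and G. Zhang, \emph{Nonlinear structural stability and linear dynamic instability of transonic steady-states to a hydrodynamic model for semiconductors}, arXiv:2202.03475.

\bibitem{Fo} T. Foglizzo, \emph{A simple toy model of the advective-acoustic instability I. Perturbative approach}, arXiv:0809.2302.

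\bibitem{Gamba} I. M. Gamba, \emph{Stationary transonic solutions of a one-dimensional hydrodynamic model for semiconductors}, Comm. Partial Differential Equations \textbf{17} (1992), 553--577.

\bibitem{HV} P. Hintz and A. Vasy, \emph{Global analysis of quasilinear wave equations on asymptotically Kerr--de Sitter spaces}, Int. Math. Res. Not. (2016), 5355--5426.

\bibitem{Liu} T.-P. Liu, \emph{Nonlinear stability and instability of transonic flows through a nozzle}, Comm. Math. Phys. \textbf{83} (1982), 243--260.

\bibitem{LRXX} T. Luo, J. Rauch, C. Xie and Z. Xin, \emph{Stability of transonic shock solutions for one-dimensional Euler--Poisson equations}, Arch. Ration. Mech. Anal. \textbf{202} (2011), 787--827.

\bibitem{LX} T. Luo and Z. Xin, \emph{Transonic shock solutions for a system of Euler--Poisson equations}, Commun. Math. Sci. \textbf{10} (2012), 419--462.

\bibitem{Ma} A. Majda, \emph{The stability of multidimensional shock fronts}, Mem. Amer. Math. Soc. \textbf{41} (1983), no. 275.

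\bibitem{MRS} P. Markowich, C. Ringhofer and C. Schmeiser, \emph{Semiconductor equations}, Springer, 1990.

\bibitem{Me} G. M\'etivier, \emph{Stability of multidimensional shocks}, in: Advances in the theory of shock waves, Birkh\"auser, 2001, 25--103.

\bibitem{QW} P. Qu and J. Wang, \emph{Periodic dynamics of transonic shocks in Euler--Poisson flows}, arXiv:2610.35402.

\bibitem{Ral} J. Ralston, \emph{Solutions of the wave equation with localized energy}, Comm. Pure Appl. Math. \textbf{22} (1969), 807--823.

\bibitem{RM} J. Rauch and F. Massey, \emph{Differentiability of solutions to hyperbolic initial-boundary value problems}, Trans. Amer. Math. Soc. \textbf{189} (1974), 303--318.

\bibitem{RT} J. Rauch and M. Taylor, \emph{Exponential decay of solutions to hyperbolic equations in bounded domains}, Indiana Univ. Math. J. \textbf{24} (1974), 79--86.

\bibitem{RXX} J. Rauch, C. Xie and Z. Xin, \emph{Global stability of steady transonic Euler shocks in quasi-one-dimensional nozzles}, arXiv:1107.5856.

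\bibitem{XY} Z. Xin and H. Yin, \emph{The transonic shock in a nozzle, 2-D and 3-D complete Euler systems}, J. Differential Equations \textbf{245} (2008), 1014--1085.

\end{thebibliography}
\end{document}
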